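\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\crit}{crit}

\title{Toric Koszul algebras whose syzygies are not subadditive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Avramov, Conca and Iyengar that the
maximal shifts in the minimal resolution of a Koszul algebra are
subadditive. The counterexamples exist over every field, and they are
normal toric rings with quadratic Gr\"obner bases. They also show that
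the known upper bounds for these shifts are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $R$ be a standard graded commutative
$k$-algebra, and let $t_i=t_i(R)$ be the largest degree of a generator
of the $i$th module in the minimal resolution of $R$ over the
polynomial ring $\Sym R_1$. The syzygies of $R$ are \emph{subadditive}
if
\[
t_{a+b}\leq t_a+t_b
\]
whenever $a+b$ is at most the length of the resolution. Avramov, Conca
and Iyengar conjectured that this holds for every Koszul algebra
\cite[Conjecture 6.4]{ACI}. In this paper we show that the conjecture is
false. For any integers $2\leq s_1\leq\dots\leq s_m$ we construct a
normal toric ring with a quadratic Gr\"obner basis such that
\[
t_i=i+\max\bigl(\{1\}\cup\{\,j\mid s_1+\dots+s_j\leq i\,\}\bigr)
\qquad\text{for } 1\leq i\leq s_1+\dots+s_m .
\]
The choice $(2,2,2)$ gives $t_3=4$ and $t_6=9$.

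The conjecture belongs to the study of how initial terms and products
control a resolution. Sk\"oldberg \cite{Sko} described the minimal
resolution of a module whose syzygies have linear initial terms, and
found differential graded algebra structures in the stable and matroidal
cases. Katth\"an \cite{Kat} showed that such a structure, when it is
multigraded, forces subadditivity for squarefree monomial ideals.
Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} then
proved subadditivity for all monomial ideals. For algebras of dimension
at most one, Eisenbud, Huneke and Ulrich \cite{EHU} proved the inequality
when $a+b$ is the number of variables. It is known to fail in general,
even for quadratic Gorenstein algebras \cite{MS}, but we know of no
earlier failure for a Koszul algebra. See \cite{McC} for a survey.

For a Cohen--Macaulay Koszul algebra in characteristic zero, it is proved
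in \cite{ACI} that
\begin{equation}\label{eq:aci1}
t_{a+b}\leq t_a+t_b+1 .
\end{equation}
If the algebra also has property $N_q$, meaning that $t_i\leq i+1$ for
$1\leq i\leq q$, then \cite{ACI} gives
\begin{equation}\label{eq:aci2}
t_i\leq i+2\Bigl\lfloor\frac{i}{q+1}\Bigr\rfloor+
\begin{cases}0&\text{if $q+1$ divides $i$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Subadditivity would replace \eqref{eq:aci2} by
$t_i\leq i+\lceil i/q\rceil$, roughly halving the permitted growth of
$t_i-i$. Our rings attain \eqref{eq:aci1} for all $a,b\geq5$. They attain
\eqref{eq:aci2} for every odd $q\geq3$ and every multiple $i$ of $q+1$.
Neither bound is used in our proofs.

We first define the rings, then find their Gr\"obner bases, and then
compute their shifts. The last section draws the consequences and
examines the first counterexample.

\section{A family of toric algebras}

For a graded module $M$ over a standard graded polynomial ring $A$, let
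$t^A_i(M)$ be the top degree of $\Tor^A_i(M,k)$. We will use that
$\Tor_i^A(M,k)_{i+r}$ is the homology of
\begin{equation}\label{eq:koszul}
\Lambda^{i+1}A_1\otimes M_{r-1}\longrightarrow
\Lambda^{i}A_1\otimes M_{r}\longrightarrow
\Lambda^{i-1}A_1\otimes M_{r+1}.
\end{equation}

Fix integers $2\leq s_1\leq\dots\leq s_m$, and put
\[
\rho(i)=\max\{\,j\mid 0\leq j\leq m,\ s_1+\dots+s_j\leq i\,\}.
\]
Let $n=\sum_c(s_c+1)$, and divide $\{1,\dots,n\}$ into consecutive
\emph{blocks} $Y_1,\dots,Y_m$ with $|Y_c|=s_c+1$. In
$S=k[x_1,y_1,\dots,x_n,y_n]$ consider the complete intersection ideals
\[
K_c=(x_jy_j\mid j\in Y_c).
\]
For $\alpha\in\nat^m$ we write
\[
K^\alpha=K_1^{\alpha_1}\cdots K_m^{\alpha_m},\qquad
|\alpha|=\sum_c\alpha_c,\qquad
\wt\alpha=\sum_c(s_c+1)\alpha_c .
\]

\begin{Def}
Let $N$ be the bigraded algebra with components
\[
N_{i,e}=\bigoplus_{|\alpha|\leq e}(K^\alpha)_{i+\wt\alpha},
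\qquad i,e\geq0,
\]
where elements are multiplied in $S$ and the indices $\alpha$ are added.
For an integer $D\geq1$, let
\[
R=R(s_1,\dots,s_m;D)=\bigoplus_{d\geq0}N_{d,dD}.
\]
\end{Def}

Diagonal subalgebras of Rees algebras, and the method of studying them by
taking the diagonal of a bigraded resolution, are due to Conca, Herzog,
Trung and Valla \cite{CHTV}. The point of our construction is the shift
$\wt\alpha$. It places the quadrics generating $K_c$ in the negative
degree $1-s_c$, so that only the last syzygy of $K_c$ lies above the
linear strand of $N$ over $S$.

\begin{Lem}\label{lem:normal}
The algebra $N$ is generated by $N_{1,0}$ and $N_{0,1}$. The algebra $R$
is a standard graded normal toric ring. In particular it is a
Cohen--Macaulay domain.
\end{Lem}

\begin{proof}
A monomial of $(K^\alpha)_{i+\wt\alpha}$ is a product of $\alpha_c$
generators of $K_c$, for each $c$, and of $i+\sum_c(s_c-1)\alpha_c$
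variables. Attach $s_c-1$ of these variables to each generator of $K_c$.
This expresses the monomial, as an element of $N_{i,e}$, as a product of
$i$ elements of $N_{1,0}$, of $|\alpha|$ elements of $N_{0,1}$, and of
$e-|\alpha|$ copies of $1\in N_{0,1}$. Hence $N$ is generated as stated,
and $R$ is generated by $R_1$.

The monomials $x^\beta y^\gamma$ of $R$ are indexed by the non-negative
integer vectors $(d,\alpha,\beta,\gamma)$ with
\[
|\alpha|\leq dD,\qquad |\beta|+|\gamma|=d+\wt\alpha,\qquad
\sum_{j\in Y_c}\min(\beta_j,\gamma_j)\geq\alpha_c\quad(1\leq c\leq m).
\]
These are all the lattice points of a rational polyhedral cone, so $R$ is
normal. Normal affine semigroup rings are Cohen--Macaulay \cite{Hoc}.
\end{proof}

\section{A quadratic Gr\"obner basis}

In this section we assume that $D\geq n$. As for Veronese rings
\cite{ERT}, the standard monomials will come from a greedy factorisation,
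but the order in which the factors are chosen needs some care.

Take new variables $z_0,z_1,\dots,z_n$, and assign bidegrees by
\[
\deg x_j=\deg y_j=(1,0),\qquad \deg z_0=(0,1),\qquad
\deg z_j=(1-s_c,1)\quad(j\in Y_c).
\]
A \emph{word of degree $d$} is a monomial of bidegree $(d,dD)$. Its
\emph{fibre part} is its factor in $z_0,\dots,z_n$, and its \emph{base
part} is its factor in the $x_j$ and $y_j$. We call $z_1,\dots,z_n$ the
\emph{proper} letters. Letters are counted with multiplicity.

Suppose that a word $u$ of degree $d$ has $\alpha_c$ proper letters from
the block $Y_c$, and put $w(u)=\sum_c(s_c-1)\alpha_c$. Then the fibre
part has $dD$ letters and the base part has $d+w(u)$ letters. It follows
that, if $d\geq1$, any $D$ letters of the fibre part can be completed to
a word of degree one dividing $u$. The quotient is a word of degree
$d-1$.

The substitution $z_0\mapsto1$, $z_j\mapsto x_jy_j$ sends $u$ to a
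monomial in the summand $\alpha$ of $R_d$. This map is multiplicative,
and every monomial of $R$ is in its image. We call $u$ \emph{reduced} if
it has no divisor $x_jy_jz_{j'}$ with $j<j'$ in the same block. Let
$h(u)$ be the sum of the indices of the proper letters of $u$.

\begin{Lem}\label{lem:reduced}
Each monomial of $R$ has exactly one reduced preimage, and $h$ is larger
on all its other preimages.
\end{Lem}

\begin{proof}
A preimage of $x^\beta y^\gamma$ in the summand $\alpha$ is determined by
the exponents $\delta_j$ of the proper letters. These are subject to
$\delta_j\leq\min(\beta_j,\gamma_j)$ and
$\sum_{j\in Y_c}\delta_j=\alpha_c$. The preimage is reduced if and only
if $\delta_j<\min(\beta_j,\gamma_j)$ implies $\delta_{j'}=0$ for all
later $j'$ in the same block. There is exactly one such choice. In any
other preimage we can replace some $x_jy_jz_{j'}$ by $x_{j'}y_{j'}z_j$,
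which lowers $h$.
\end{proof}

For a word $u$, let $E(u)$ be the set of indices $j$ such that
$z_{j'}\mid u$ for some $j'>j$ in the same block, and let
\[
\crit(u)=\{\,j\in E(u)\mid x_j\text{ divides }u\,\}.
\]
Thus $u$ is reduced if and only if no $y_j$ with $j\in\crit(u)$ divides
$u$. Let $Y_c^-$ be $Y_c$ with its largest element removed, so that
$\crit(u)\cap Y_c\subseteq Y_c^-$. We define the \emph{special} words
\[
\sigma_c=\tau_c\,z_0^{D-1},\qquad\text{where}\quad
\tau_c=z_{\max Y_c}\prod_{j\in Y_c^-}x_j .
\]
They have degree one, and $Y_c^-\subseteq\crit(u)$ if and only if
$\tau_c\mid u$.

To order the words of degree one, we view a monomial as the set of its
\emph{tokens} $(\xi,r)$, where $\xi$ is a variable and $r\geq1$ is at
most the exponent of $\xi$. A total order on tokens is \emph{admissible}
if $(\xi,r)$ always precedes $(\xi,r+1)$. It induces an order on the
monomials with a given number of letters: $v$ precedes $v'$ if the first
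token lying in exactly one of them lies in $v$. This order has the
following exchange property.
\begin{quote}
Among the divisors of $u$ with a given number of letters, the first
consists of the first tokens of $u$. Any other such divisor $v$ can be
made earlier by replacing one of its letters with a letter of $u/v$.
\end{quote}
Indeed, one replaces the last token of $v$ by the first token of $u$ that
is not in $v$.

Fix an admissible order on the fibre tokens in which
$(z_1,1),\dots,(z_n,1)$ come first and the tokens of $z_0$ come last. For
each $E\subseteq\{1,\dots,n\}$, fix an admissible order on the base
tokens in which the $(x_j,1)$ with $j\in E$ come first. Two words of
degree one are compared by their fibre parts. If these agree, then the
words have the same set $E$, and we compare their base parts using the
order for $E$. For a word $u$ of positive degree, let $g(u)$ be the first
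word of degree one that divides $u$.

\begin{Lem}\label{lem:g}
Let $u$ be a word of degree $d\geq1$.
\begin{enumerate}
\item Every proper letter dividing $u$ divides $g(u)$, so that
$E(g(u))=E(u)$. If $z_0\mid g(u)$, then $u/g(u)$ has no proper letters.
\item If $u=v_1\cdots v_d$ with each $v_l$ of degree one, and
$g(v_1v_l)=v_1$ for all $l\geq2$, then $g(u)=v_1$.
\item If no special word divides $u$, then $\crit(g(u))=\crit(u)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The fibre part of $g(u)$ consists of the first $D$ fibre tokens of $u$.
Since $D\geq n$, this gives (1).

For (2), suppose that $v_1$ and $g(u)$ have different fibre parts. By the
exchange property, the fibre part of $v_1$ can be made earlier using one
letter of some $v_l$ with $l\geq2$. The new fibre part can be completed
to a word of degree one dividing $v_1v_l$, which contradicts
$g(v_1v_l)=v_1$. So the fibre parts agree. The exchange property for base
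tokens then shows in the same way that the base parts agree.

For (3) we may assume that $d\geq2$. The first base tokens of $u$, in the
order for $E(u)$, are the $(x_j,1)$ with $j\in\crit(u)$. It therefore
suffices to show that $1+w(g(u))\geq|\crit(u)|$. If $u$ has at least $D$
proper letters, then $g(u)$ has $D$ proper letters, and
$w(g(u))\geq D\geq n$ because every $s_c\geq2$. Otherwise $g(u)$ contains
all the proper letters of $u$, and $z_0^D\mid u$. In this case no
$\tau_c$ divides $u$, so $|\crit(u)\cap Y_c|\leq s_c-1$ for each $c$.
Moreover $\crit(u)\cap Y_c$ is empty if $u$ has no proper letter from
$Y_c$. Hence $|\crit(u)|\leq w(u)=w(g(u))$.
\end{proof}

We now move the special words to the front. That is, we let $<$ be the
order on words of degree one which begins with
$\sigma_1<\dots<\sigma_m$ and continues with the remaining words in the
order above. Let $f(u)$ be the $<$-least word of degree one dividing $u$.
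Note that $f(u)=g(u)$ if no special word divides $u$. The \emph{greedy
factorisation} $u=v_1\cdots v_d$ is defined by $v_1=f(u)$,
$v_2=f(u/v_1)$, and so on.

\begin{Lem}\label{lem:cover}
Let $u=v_1\cdots v_d$ be a greedy factorisation, with $d\geq1$. For each
$c$ there is an $l$ such that $\crit(v_l)\cap Y_c=\crit(u)\cap Y_c$.
\end{Lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. If $v_1$ is not
special, then $l=1$ works by Lemma~\ref{lem:g}(3). If $v_1=\sigma_c$,
then $l=1$ works because both sets equal $Y_c^-$. If $v_1=\sigma_{c'}$
with $c'\neq c$, then $\crit(u/v_1)\cap Y_c=\crit(u)\cap Y_c$, and we
apply the induction hypothesis to $u/v_1$.
\end{proof}

\begin{Lem}\label{lem:pairs}
Let $v_1\leq\dots\leq v_d$ be words of degree one with $f(v_iv_l)=v_i$
for all $i<l$. Then $u=v_1\cdots v_d$ is the greedy factorisation of $u$.
\end{Lem}

\begin{proof}
We may assume that $d\geq2$ and, by induction, that $v_2\cdots v_d$ is
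greedy. We have to show that $f(u)=v_1$.

Suppose first that $v_1=\sigma_{c'}$. If $f(u)\neq v_1$, then
$\sigma_c\mid u$ for some $c<c'$. Since $v_1$ has no letters from the
block $Y_c$, we get $\tau_c\mid v_2\cdots v_d$. By Lemma~\ref{lem:cover},
$\tau_c\mid v_l$ for some $l\geq2$. As $z_0^{D-1}\mid v_1$, it follows
that $\sigma_c\mid v_1v_l$, contradicting $f(v_1v_l)=v_1$.

Suppose next that $v_1$ is not special. Then no $v_i$ is special. Hence,
for $i<l$, no special word divides $v_iv_l$, and $g(v_iv_l)=v_i$.
Lemma~\ref{lem:g}(2) gives $g(u)=v_1$, so it remains to rule out
$\sigma_c\mid u$. Assume that $\sigma_c\mid u$, and let $j\in Y_c^-$.
Then $j\in E(u)=E(v_1)$, and $x_j$ divides $v_1v_l$ for some $l\geq2$. By
Lemma~\ref{lem:g}(3) we have $j\in\crit(v_1v_l)=\crit(v_1)$. This shows
that $\tau_c\mid v_1$.

Furthermore $z_0^{D-1}\mid v_d$. This is clear if $z_0$ divides no $v_i$
with $i<d$. If $z_0$ divides such a $v_i$, then Lemma~\ref{lem:g}(1),
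applied to $v_iv_d$, shows that the fibre part of $v_d$ is $z_0^D$. We
conclude that $\sigma_c\mid v_1v_d$, which is a contradiction.
\end{proof}

\begin{Thm}\label{thm:gb}
If $D\geq n$, then the defining ideal of $R$ has a Gr\"obner basis of
quadrics. In particular $R$ is Koszul.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:reduced}, $\Sym R_1$ is the polynomial ring on
variables $X_v$, where $v$ runs through the reduced words of degree one.
We compare monomials $X_{v_1}\cdots X_{v_d}$ first by degree, then by
$h(v_1\cdots v_d)$, and then in the reverse lexicographic order with
$X_v<X_{v'}$ for $v<v'$. Since the ideal is toric, a monomial is standard
if and only if it is the least one with its image in $R$. Divisors of
reduced words are reduced. Hence, by Lemma~\ref{lem:reduced}, the
standard monomials are the greedy factorisations of the reduced words.

Let $v_1\leq\dots\leq v_d$, with $d\geq2$, and suppose that
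$X_{v_i}X_{v_l}$ is standard for all $i<l$. By Lemma~\ref{lem:pairs}, the
factorisation $u=v_1\cdots v_d$ is greedy. If $u$ were not reduced, there
would be a $j\in\crit(u)$ with $y_j\mid u$. By Lemma~\ref{lem:cover},
$j\in\crit(v_l)$ for some $l$, and $y_j\mid v_i$ for some $i$. Then $v_l$
would fail to be reduced if $i=l$, and $v_iv_l$ would fail to be reduced
if $i\neq l$. Both are impossible. So $X_{v_1}\cdots X_{v_d}$ is
standard, and the initial ideal is generated by quadrics.
\end{proof}

\section{The maximal shifts}

We obtain an upper bound for the shifts of $R$ by taking the diagonal of
a resolution of $N$. The matching lower bound comes from the last
syzygies of the ideals $K_c$.

Let $Q=S\otimes\Sym N_{0,1}$. This is a standard bigraded polynomial
ring, which maps onto $N$ by Lemma~\ref{lem:normal}. Let $F_\bullet$ be
the minimal bigraded resolution of $N$ over $Q$. Let $e_0$ be the largest
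$e$ such that a summand $Q(-i,-e)$ occurs in $F_\bullet$. None of these
objects depends on $D$.

\begin{Lem}\label{lem:shifts}
If $Q(-i,-e)$ is a summand of $F_p$, then $i\leq p+\rho(p)$.
\end{Lem}

\begin{proof}
A positive power of the maximal ideal of a polynomial ring in $s_c+1$
variables has a linear resolution of length $s_c$. We substitute the
regular sequence generating $K_c$ for these variables. For $\alpha_c>0$
this gives a minimal resolution of $K_c^{\alpha_c}$ of length $s_c$,
whose module in position $p_c$ is generated in degree $2\alpha_c+2p_c$.
The blocks involve disjoint sets of variables, so the tensor product of
these resolutions is the minimal resolution of $K^\alpha$. Thus, if
$\Tor_p^S(K^\alpha,k)$ is non-zero in degree $\wt\alpha+p+r$, then
\[
r=\sum_{\alpha_c>0}\bigl(p_c-(s_c-1)\alpha_c\bigr)
\qquad\text{with}\quad 0\leq p_c\leq s_c,\quad\sum p_c=p .
\]
Each term is at most $1$, and it is positive only if $p_c=s_c$. Hence
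$r\leq\rho(p)$.

With respect to its first degree, $N$ is a direct sum of $S$-modules of
the form $(K^\alpha)_{\geq\wt\alpha}(\wt\alpha)$. For $r\geq1$ the
complex \eqref{eq:koszul} is not affected by this truncation, so
$t_p^S(N)\leq p+\rho(p)$.

Finally, filter the Koszul complex of $N$ over $Q$ by the number of
exterior factors from $N_{0,1}$. This shows that $\Tor_p^Q(N,k)$ is, as a
graded vector space, a subquotient of
\[
\bigoplus_{p'\leq p}\Tor^S_{p'}(N,k)\otimes\Lambda^{p-p'}N_{0,1}.
\]
The elements of $N_{0,1}$ have first degree zero, and $\rho$ is
non-decreasing, so the lemma follows.
\end{proof}

For a bigraded $Q$-module $M$, put $M_\Delta=\bigoplus_dM_{d,dD}$. This
defines an exact functor to graded modules over $P'=\Sym W$, where
$W=Q_{1,D}$. The next lemma uses the kernel bundle method of Green
\cite{Gre}. Its first step is an argument of Bruns, Conca and R\"omer
\cite{BCR}, which we include in order to cover all characteristics.

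\begin{Lem}\label{lem:segre}
Let $i,e,l\geq0$ and $D\geq e+l+1$. Then
\[
t_l^{P'}\bigl(Q(-i,-e)_\Delta\bigr)\leq l+\max(i,1).
\]
\end{Lem}

\begin{proof}
Write $Q$ as the bihomogeneous coordinate ring of
$\mathbb P\times\mathbb P'$, a product of two projective spaces of
positive dimension. Put $A=H^0(\mathbb P,\cO(1))$ and
$B=H^0(\mathbb P',\cO(D))$, so that $W=A\otimes B$. Let $\cM_B$ be the
kernel of $B\otimes\cO\to\cO(D)$ on $\mathbb P'$.

We first show that $\Lambda^p\cM_B$ is $p$-regular. Over the coordinate
ring of $\mathbb P'$, consider the Koszul complex on a basis of $B$, with
cycles $Z_p$, boundaries $B_p$ and homology $H_p$. The module $H_p$ is
annihilated by all forms of degree $D$, so it vanishes in degrees at
least $\reg Z_p+D$. Hence $\reg B_p\leq\reg Z_p+D$. Since
\[
\reg Z_{p+1}\leq\max\bigl((p+1)D,\ \reg B_p+1\bigr),
\]
induction gives $\reg Z_p\leq p(D+1)$. The sheaf associated with $Z_p$ is
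$(\Lambda^p\cM_B)(-pD)$, which proves the claim. On projective space,
the tensor product of a $p$-regular and a $p'$-regular vector bundle is
$(p+p')$-regular \cite[Proposition 1.8.9]{Laz}. Consequently
$\Lambda^p(A\otimes\cM_B)$ is also $p$-regular.

Now let $\cM$ be the kernel of $W\otimes\cO\to\cO(1,D)$ on
$\mathbb P\times\mathbb P'$. Let $r>\max(i,1)$, and put
\[
u=r-1-i\geq0,\qquad v=(r-1)D-e\geq l+1 .
\]
The sequence
\[
0\to\Lambda^{l+1}\cM\to\Lambda^{l+1}W\otimes\cO\to
(\Lambda^l\cM)(1,D)\to0,
\]
together with \eqref{eq:koszul}, embeds
$\Tor_l^{P'}(Q(-i,-e)_\Delta,k)_{l+r}$ in
$H^1((\Lambda^{l+1}\cM)(u,v))$. By factoring the evaluation map through
$A\otimes\cO(0,D)$ we get an exact sequence
\[
0\to\cO\boxtimes(A\otimes\cM_B)\to\cM\to
\Omega^1_{\mathbb P}(1)\boxtimes\cO(D)\to0 .
\]
Therefore $(\Lambda^{l+1}\cM)(u,v)$ has a filtration with quotients
\[
\Omega^{p}_{\mathbb P}(p+u)\boxtimes
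\bigl(\Lambda^{l+1-p}(A\otimes\cM_B)\bigr)(pD+v),\qquad 0\leq p\leq l+1 .
\]
The first factor has no higher cohomology by Bott's formula, since
$u\geq0$. The second has none by the regularity bound above, since
$v\geq l+1$. The K\"unneth formula now gives
$H^1((\Lambda^{l+1}\cM)(u,v))=0$.
\end{proof}

\begin{Lem}\label{lem:class}
Let $1\leq j\leq m$ and $p=s_1+\dots+s_j$. Then $t_p(R)\geq p+j$.
\end{Lem}

\begin{proof}
Let $\alpha=(1,\dots,1,0,\dots,0)$, with $j$ ones. By the resolution in
the proof of Lemma~\ref{lem:shifts}, $\Tor_p^S(K^\alpha,k)$ is non-zero
in degree $2j+2p=\wt\alpha+p+j$. Choose a Koszul cycle
\[
\zeta\in\Lambda^pS_1\otimes(K^\alpha)_{j+\wt\alpha}
\subseteq\Lambda^pR_1\otimes R_j
\]
representing a non-zero class in it. Here $S_1$ is the summand of $R_1$
with index $0$. We show that $\zeta$ is not a boundary in
$\Lambda^\bullet R_1\otimes R$.

The algebra $R$ embeds in the multi-Rees algebra
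$\widetilde R=\bigoplus_\beta K^\beta$. It is enough to show that $\zeta$
is not a boundary in the component $C$ of
$\Lambda^\bullet R_1\otimes\widetilde R$ of $\nat^m$-degree $\alpha$.
Write $R_1=S_1\oplus R_1^+$, where $R_1^+$ is the sum of the summands
with non-zero index. Filter $C$ by the number $l$ of exterior factors
from $R_1^+$. The bottom term is the subcomplex
$C'=\Lambda^\bullet S_1\otimes K^\alpha$. The other quotients are direct
sums of complexes $\Lambda^\bullet S_1\otimes K^\beta$, shifted up by
$l$, where $\beta\leq\alpha$ and $1\leq l\leq|\alpha-\beta|$. The
homology of such a shifted complex lies in degrees at most
\[
l+\sum_{\beta_c=1}s_c\leq p .
\]
Hence $H_{p+1}(C/C')=0$, and $H_p(C')\to H_p(C)$ is injective. Since
$\zeta$ is not a boundary in $C'$, it is not a boundary in $C$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $k$ be any field, let $2\leq s_1\leq\dots\leq s_m$, and let
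$D\geq n+e_0$. Then $R=R(s_1,\dots,s_m;D)$ is a normal toric ring with a
quadratic Gr\"obner basis, and
\[
t_i(R)=i+\max(1,\rho(i))\qquad\text{for } 1\leq i\leq s_1+\dots+s_m .
\]
\end{Thm}

\begin{proof}
The first assertion is Lemma~\ref{lem:normal} together with
Theorem~\ref{thm:gb}. Let $i$ be in the stated range, so that $i+1\leq n$.
The complex $(F_\bullet)_\Delta$ is a resolution of $R$ by graded
$P'$-modules. By Lemmas~\ref{lem:shifts} and~\ref{lem:segre},
\begin{align*}
t_i^{P'}(R)&\leq\max_{p+l=i}t_l^{P'}\bigl((F_p)_\Delta\bigr)\\
&\leq\max_{p+l=i}\bigl(l+\max(p+\rho(p),1)\bigr)
\leq i+\max(1,\rho(i)).
\end{align*}
The map $W\to R_1$ is surjective, and $\Tor^{P'}(R,k)$ is the tensor
product of $\Tor^{\Sym R_1}(R,k)$ with the exterior algebra on its
kernel. So the same bound holds for $t_i(R)$.

By Lemma~\ref{lem:class}, the minimal resolution of $R$ has length at
least $s_1+\dots+s_m$. Since $R$ is Cohen--Macaulay, the dual of this
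resolution is again a minimal resolution. The maximal shifts of $R$
therefore increase strictly, which means that $t_i(R)-i$ is
non-decreasing. The lower bound now follows from $t_1(R)\geq2$ and
Lemma~\ref{lem:class}.
\end{proof}

\section{Failure of subadditivity}

We now choose the numbers $s_c$. The first corollary shows that the extra
$1$ in \eqref{eq:aci1} cannot be removed.

\begin{Cor}\label{cor:ab}
Let $3\leq a\leq b$, and suppose that $a\geq5$ or that $a-1$ does not
divide $b$. Over every field there is a normal toric Koszul algebra with
\[
t_{a+b}=t_a+t_b+1 .
\]
\end{Cor}

\begin{proof}
Write $b+1=u+l(a-1)$ with $l\geq0$ and $a+1\leq u\leq2a-1$. If
$u\leq2a-2$, begin the sequence $(s_c)$ with $u-a+1,\ a-1$. If $u=2a-1$,
then $a-1$ divides $b$, so $a\geq5$, and we begin it with
$3,\ a-2,\ a-2$. In both cases append $l+1$ copies of $a-1$.

The resulting sequence is non-decreasing, has $s_1\geq2$, and has length
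$m\geq3$. Moreover
\[
s_1+s_2\geq a+1,\qquad s_1+\dots+s_{m-1}=b+1,\qquad s_1+\dots+s_m=a+b .
\]
Theorem~\ref{thm:main} gives $t_a=a+1$, $t_b=b+m-2$ and $t_{a+b}=a+b+m$.
\end{proof}

When the inequality is iterated, the failure becomes arbitrarily large.

\begin{Cor}\label{cor:nq}
Let $q\geq3$ be odd and let $L\geq q$. Over every field there is a normal
toric Koszul algebra with property $N_q$ such that
\[
t_i=i+\Bigl\lfloor\frac{2i}{q+1}\Bigr\rfloor
\qquad\text{for } q\leq i\leq L .
\]
In particular, equality holds in \eqref{eq:aci2} for all multiples
$i\leq L$ of $q+1$, and $t_{jq}-j\,t_q$ is unbounded as $j$ and the
algebra vary.
\end{Cor}

\begin{proof}
Take $s_1=\dots=s_m=(q+1)/2$ with $m$ large, and apply
Theorem~\ref{thm:main}. For $jq\leq L$ we get
$t_{jq}-j\,t_q=\lfloor j(q-1)/(q+1)\rfloor$.
\end{proof}

\begin{Cor}
If $k$ is infinite, then the shifts in Corollaries~\ref{cor:ab}
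and~\ref{cor:nq} are also realised by Artinian Koszul algebras.
\end{Cor}

\begin{proof}
The ring $R$ is Cohen--Macaulay, so it has a system of parameters which
is a regular sequence of linear forms. Passing to the quotient preserves
the graded Betti numbers and the Koszul property.
\end{proof}

We do not know whether \eqref{eq:aci2} is attained for all values of $q$
and $i$. For instance, our rings do not decide whether a Koszul algebra
with property $N_q$, where $q\geq2$, can have $t_{q+2}=q+5$.

\begin{Ex}
Take $m=3$ and $s_1=s_2=s_3=2$. Then $S$ has $18$ variables, and
\[
K_1=(x_1y_1,x_2y_2,x_3y_3),\quad
K_2=(x_4y_4,x_5y_5,x_6y_6),\quad
K_3=(x_7y_7,x_8y_8,x_9y_9).
\]
The ring $R$ is generated by the monomials of degree $1+3|\alpha|$ in the
ideals $K^\alpha$ with $|\alpha|\leq D$. For large $D$ its first maximal
shifts are as follows.
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
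$i$&1&2&3&4&5&6\\
\hline
$t_i$&2&3&4&6&7&9\\
\hline
\end{tabular}
\end{center}
The class responsible for $t_6=9$ can be written down. Let $e_j$ be the
exterior generator corresponding to $x_j$, and put
\[
\zeta_1=y_1y_2y_3\,(x_1\,e_2e_3-x_2\,e_1e_3+x_3\,e_1e_2).
\]
Its coefficients lie in $(K_1)_4\subseteq R_1$, so $\zeta_1$ is a Koszul
cycle of homological degree $2$ on the linear strand of $R$. It
represents the last syzygy of $K_1$. Define $\zeta_2$ and $\zeta_3$ in
the same way from the other two blocks. By the K\"unneth formula,
$\zeta_1\zeta_2\zeta_3$ represents the last syzygy of $K_1K_2K_3$, and
the proof of Lemma~\ref{lem:class} shows that it is non-zero in
$\Tor_6^{\Sym R_1}(R,k)_9$. The products of two of the $\zeta_c$ first
appear in homological degree $4$, just beyond the linear part of the
resolution. Thus
\[
t_6=9>8=t_3+t_3 .
\]
\end{Ex}

\end{document}
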